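\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\Cx}{\mathcal C}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Nonreal complex dimensions in the plane]{Tube formulas and nonreal complex dimensions\\ of arbitrary self-similar sets in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fractal tube formulas expand the area of the $\e$-neighborhood of a self-similar set in complex powers of $\e$, but they do not show that the oscillatory terms are really present. We prove that, for every planar self-similar set of non-integer dimension satisfying the open set condition, no finite sum of complex powers approximates the normalized area to within a fixed negative power of the number of neighbor maps. Nothing is assumed about the generators, the rotations or the scaling ratios. Hence no such set has a finite tube formula, and its tube zeta function, if languid, has infinitely many nonreal poles.

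If the number of neighbor maps grows subexponentially, or if the set has a neck, there are infinitely many poles arbitrarily close to or on the critical line, with no languidity hypothesis. In the nonlattice case, the Minkowski content of such a set is never approached at a power rate. In the lattice case, it does not exist.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper proves that the oscillatory terms in the tube formula of a planar self-similar set cannot all cancel. Throughout, $\Phi_1,\dots,\Phi_N$ ($N\ge2$) are contracting similarities of $\R^2$, with ratios $\rho_1,\dots,\rho_N$, that satisfy the \emph{open set condition}. This means that some nonempty bounded open set $O$, called \emph{feasible}, contains the sets $\Phi_i(O)$ and that these are pairwise disjoint. The attractor $F=\bigcup_i\Phi_i(F)$ is normalized to have diameter $1$. Its dimension $D$ is the real solution of the Moran equation
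\begin{equation}\label{moran}
\rho_1^s+\dots+\rho_N^s=1,
\end{equation}
and we assume $D<2$. The system is \emph{lattice} if the numbers $\log\rho_i$ generate a discrete subgroup of $\R$, and \emph{nonlattice} otherwise.

\begin{defn}[Tube function]
For compact $A\subset\R^2$, let $A_\e=\{x:\dist(x,A)\le\e\}$. The \emph{tube function} of $F$ is $V(\e)=\area(F_\e)$. The set $F$ is \emph{Minkowski measurable} if $\e^{D-2}V(\e)$ has a positive and finite limit $\mathcal M$ as $\e\to0^+$.
\end{defn}

\begin{defn}[Finite expansion]
A \emph{finite expansion} is a real-valued function
\[
Q(\e)=\sum_{j=1}^{J} c_j\,\e^{2-\omega_j}(\log\e)^{k_j},\qquad c_j,\omega_j\in\mathbb C,\quad k_j\in\{0,1,2,\dots\}.
\]
\end{defn}

The main result, Theorem~\ref{main}, says that if $D\ne1$, there is a constant $K$ such that every finite expansion $Q$ satisfies
\begin{equation}\label{intro}
\limsup_{\e\to0^+}\ \Cx(\e)^K\,\e^{D-2}\,|V(\e)-Q(\e)|=\infty .
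\end{equation}
Here $\Cx(\e)$ counts the relative positions in which nearby pieces of $F$ of size at least $\e$ occur. It is always $O(\e^{-D})$, and it is $O(\log(1/\e))$ in most classical examples. For sets with a neck, Theorem~\ref{neckthm} replaces $\Cx(\e)$ by $\log(1/\e)$. The consequences for complex dimensions are Corollaries~\ref{all} and~\ref{strip}.

\subsection{Tube formulas and the problem of cancellation}

Lapidus and van Frankenhuijsen \cite{LvF} proposed calling a set fractal when it has a nonreal complex dimension, and the theory was carried to $\R^d$ in \cite{LRZ}. For self-similar sets, the natural candidates are the solutions of \eqref{moran}. Lapidus, Pearse and Winter \cite{LPW} obtained a pointwise tube formula, with a term for each solution, for self-similar tilings with arbitrary generators. For a general generator, however, the coefficients depend on a chosen ``Steiner-like'' representation, and the formula contains further terms that vary with $\e$. So it does not tell us which oscillations occur in $V$. Likewise, the formulas for the Koch snowflake in \cite{LP} and for its generalizations in \cite{Ho} identify \emph{possible} complex dimensions.

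The lattice case of this problem is Lapidus's conjecture \cite{La} that a self-similar set of non-integer dimension is Minkowski measurable only if it is nonlattice. Gatzouras \cite{Ga} proved that nonlattice sets are measurable. The conjecture holds on the line \cite{Fa,LvF,KW}. In higher dimensions it is known when the tube function of the generator is polynomial or piecewise polynomial \cite{LPW2,KPW}, and for certain planar dusts \cite{FL1,FL2}. These arguments rely on explicit knowledge of a tube function. We use instead differential inequalities which every planar self-similar set obeys at most radii, and which $\e^{2-D}$ violates.

We do not settle Lapidus's conjecture for all planar sets. Section~\ref{open} states what remains.

\subsection{Outline}
Section~\ref{s2} defines neighbor maps and necks, and Section~\ref{s3} collects the facts we need about the tube zeta function. The two theorems are stated in Section~\ref{s4}, and their consequences are derived in Section~\ref{s5}. Section~\ref{s6} gives examples. The theorems are proved in Section~\ref{s7}, and Section~\ref{s8} discusses related work and open questions.

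\section{Neighbor maps and necks}\label{s2}

For a word $w=w_1\dots w_k$, write $\Phi_w=\Phi_{w_1}\circ\dots\circ\Phi_{w_k}$, $\rho_w=\rho_{w_1}\cdots\rho_{w_k}$ and $F_w=\Phi_w(F)$. For $0<\e\le1$, let $\W(\e)$ be the set of words $w$ with $\rho_w\le\e$ whose proper prefixes all have ratio greater than $\e$. The letters $C$ and $c$ denote positive constants that may change from line to line.

The following facts are standard \cite{Hu}. The sets $F_w$, $w\in\W(\e)$, cover $F$; every disc of radius $\e$ meets at most $C$ of them; and
\begin{equation}\label{std}
\#\W(\e)\asymp\e^{-D},\qquad V(\e)\asymp\e^{2-D}.
\end{equation}
The ratios $\rho_w$, $w\in\W(\e)$, take $O(\log^N(1/\e))$ distinct values. We also use Schief's theorem \cite{Sc} that some feasible open set meets $F$, and Kneser's inequality \cite{Kn}: for compact $A$ and $\lambda\ge1$,
\begin{equation}\label{kneser}
\area(A_{\lambda r})\le\lambda^2\area(A_r).
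\end{equation}

\begin{defn}[Neighbor maps; cf.\ \cite{BG}]
A \emph{neighbor map at scale $\e$} is a map $\Phi_v^{-1}\Phi_w$ with $v,w\in\W(\e)$ and $\dist(F_v,F_w)\le10\e$. Put
\[
\Cx(\e)=\log(1/\e)+\#\{\text{neighbor maps at the scales }\e'\in[\e,1]\}.
\]
The system has \emph{subexponential growth} if $\log\Cx(\e)=o(\log(1/\e))$.
\end{defn}

For small $\e$ we have
\begin{equation}\label{Cbounds}
\Cx(\e)\le C\e^{-D},\qquad \Cx(\e)\le C\,\Cx(2\e).
\end{equation}
Indeed, $O(\e^{-D})$ words $v$ occur, each with boundedly many partners $w$. Also, each neighbor map at scale $\e'$ has the form $\Phi_a^{-1}h\Phi_b$, where $h$ is a neighbor map at scale $2\e'$ and the words $a,b$ have bounded length.

\begin{defn}[Neck]\label{neck}
A \emph{neck} of $F$ is a pair of distinct points $p,q\in F$ such that
\begin{enumerate}
\item the closed disc with diameter $[p,q]$ meets $F$ only in $p$ and $q$;
\item $|p'-q'|\ge|p-q|$ for all $p',q'\in F$ close enough to $p$ and $q$, respectively;
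\item the closed disc with center $(p+q)/2$ and radius $|p-q|$ lies in a feasible open set.
\end{enumerate}
\end{defn}

\begin{prop}\label{dust}
If $F$ is totally disconnected, then it has a neck.
\end{prop}
\begin{proof}
Choose a feasible $O$, a point $x\in F\cap O$, and a point $x'\in F\setminus\{x\}$ very close to $x$. Let $A$ be an open and closed subset of $F$ that contains $x$ and has diameter less than $|x-x'|$. A closest pair $p\in A$, $q\in F\setminus A$ satisfies (2) and (3). It satisfies (1) because any other point of the disc is closer to both $p$ and $q$ than they are to each other.
\end{proof}

\section{Zeta functions and complex dimensions}\label{s3}

\begin{defn}[\cite{LRZ}]
The \emph{tube zeta function} of $F$ is
\[
\zeta(s)=\int_0^1\e^{s-3}V(\e)\,d\e,\qquad\Re s>D.
\]
The poles of its meromorphic continuation are the \emph{complex dimensions} of $F$. For $\sigma<D$ and $\gamma\ge0$, we call $\zeta$ \emph{languid of order $\gamma$ on $\{\Re s\ge\sigma\}$} if it is meromorphic there and is $O((1+|\Im s|)^\gamma)$ on the line $\Re s=\sigma$ and on a sequence of horizontal segments $[\sigma,3]+iT_j$, $j\in\mathbb Z$, with $T_j\to\pm\infty$ as $j\to\pm\infty$.
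\end{defn}

The next fact is known; compare \cite{Ga,Ho}.

\begin{prop}\label{cont}
There is $\eta_0>0$ such that $(1-\sum_i\rho_i^s)\zeta(s)$ is holomorphic and bounded on the strip $D-\eta_0\le\Re s\le3$.
\end{prop}
\begin{proof}
Let $R(\e)=V(\e)-\sum_i\rho_i^2V(\e/\rho_i)$. Then $|R(\e)|\le\sum_{i<j}\area((F_i)_\e\cap(F_j)_\e)$. Choose a feasible $O$ and a word $u$ with $F_u\subset O$. If $w\in\W(\e)$ begins with $iau$, where $\rho_{ia}\ge C\e$, then $\dist(F_w,F_j)>2\e$ for all $j\neq i$. Every other $w\in\W(\e)$ avoids the subword $u$ except near its two ends, so there are $O(\e^{-D+2\eta_0})$ of them, for some $\eta_0>0$. Thus $R(\e)=O(\e^{2-D+2\eta_0})$. It remains to note that
\[
\Big(1-\sum_i\rho_i^s\Big)\zeta(s)=\int_0^1\e^{s-3}R(\e)\,d\e+\sum_i\rho_i^s\int_1^{1/\rho_i}\e^{s-3}V(\e)\,d\e.\qedhere
\]
\end{proof}

In particular, the poles in this strip solve \eqref{moran}, and those on the line $\Re s=D$ are simple.

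\begin{lemma}\label{poles}
Suppose that $\zeta$ is languid of order $\gamma$ on $\{\Re s\ge\sigma\}$ and has finitely many poles there. Then $V(\e)=Q(\e)+O(\e^{2-D+(D-\sigma)/(\gamma+2)})$ for some finite expansion $Q$.
\end{lemma}
\begin{proof}
Let $Q$ be the sum of the residues of $\e^{2-s}\zeta(s)$. Take a smooth probability density $\chi$ supported in $[0,1]$, and put $\hat\chi(z)=\int e^{zx}\chi(x)\,dx$. For small $\e$ and $u$, Mellin inversion gives
\[
\int V(\e e^{ux})\chi(x)\,dx=\frac1{2\pi i}\int_{\Re s=3}\e^{2-s}\zeta(s)\hat\chi(u(2-s))\,ds .
\]
By \eqref{kneser}, the left side is $V(\e)+O(u\e^{2-D})$. Move the contour to $\Re s=\sigma$. The residues contribute $Q(\e)+O(u\e^{2-D})$, and the new integral is $O(\e^{2-\sigma}u^{-\gamma-1})$. Now take $u=\e^{(D-\sigma)/(\gamma+2)}$.
\end{proof}

\begin{lemma}\label{lead}
If $Q$ is a finite expansion with $V-Q=o(\e^{2-D})$, then $Q(\e)$ is the sum of $\e^{2-D}\Pi(\log\e)$ and of terms with $\Re\omega_j<D$. Here $\Pi$ is a real trigonometric polynomial with real frequencies and positive mean, and it does not depend on $Q$.
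\end{lemma}
\begin{proof}
A nonzero trigonometric polynomial does not tend to $0$ at $-\infty$. Since $\e^{D-2}Q$ is bounded as $\e\to0$, terms with $\Re\omega_j>D$, or with $\Re\omega_j=D$ and $k_j>0$, must therefore be absent. The same fact shows that $\Pi$ is unique. Its mean is positive by \eqref{std}.
\end{proof}

\section{Lower bounds for the error term in a tube formula}\label{s4}

\begin{theorem}[Arbitrary planar self-similar sets]\label{main}
Suppose $D\ne1$. There is a constant $K$, depending only on the system, such that \eqref{intro} holds for every finite expansion $Q$.
\end{theorem}

\begin{theorem}[Sets with a neck]\label{neckthm}
If $F$ has a neck, then every finite expansion $Q$ satisfies
\[
\limsup_{\e\to0^+}\ (\log(1/\e))^{4N+4}\,\e^{D-2}\,|V(\e)-Q(\e)|=\infty .
\]
\end{theorem}

The proofs are given in Section~\ref{s7}.

\begin{remark}
The hypothesis $D\ne1$ cannot be dropped from Theorem~\ref{main}, since a unit segment has $V(\e)=2\e+\pi\e^2$.
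\end{remark}

\section{Nonreal complex dimensions of self-similar sets}\label{s5}

\begin{cor}[No finite tube formula]\label{all}
Suppose $D\ne1$. There is a number $K_0$ such that no finite expansion $Q$ satisfies $V(\e)=Q(\e)+O(\e^{K_0})$. If $\zeta$ is languid of some fixed order on half-planes $\{\Re s\ge\sigma_j\}$ with $\sigma_j\to-\infty$, then $F$ has infinitely many nonreal complex dimensions.
\end{cor}
\begin{proof}
The first claim follows from Theorem~\ref{main} and \eqref{Cbounds}. If there were finitely many nonreal poles, each half-plane would contain finitely many poles, and Lemma~\ref{poles} would contradict the first claim.
\end{proof}

The second corollary needs no assumption on $\zeta$.

\begin{cor}[Poles near the critical line]\label{strip}
Suppose that $F$ has a neck, or that $D\neq1$ and the system has subexponential growth. Then, for every $\eta>0$, infinitely many solutions of \eqref{moran} with $D-\eta<\Re s\le D$ are complex dimensions of $F$. Moreover:
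\begin{enumerate}
\item In the nonlattice case, the real parts of the nonreal complex dimensions accumulate at $D$, and $\e^{D-2}V(\e)-\mathcal M$ is not $O(\e^\eta)$ for any $\eta>0$.
\item In the lattice case, infinitely many complex dimensions lie on the line $\Re s=D$, and $F$ is not Minkowski measurable.
\end{enumerate}
\end{cor}
\begin{proof}
By Theorems~\ref{main} and~\ref{neckthm}, no finite expansion satisfies $V-Q=O(\e^{2-D+\eta})$ with $\eta>0$. Suppose that for some $\eta<\eta_0$ there are finitely many poles with $\Re s>D-\eta$. The vertical translates of $1-\sum\rho_i^s$ form a normal family with no limit that vanishes identically. So every point of the strip $D-\eta/2\le\Re s\le D+\eta/2$ is the center of a circle, of radius less than $\eta/4$, on which $|1-\sum\rho_i^s|\ge c$. By Proposition~\ref{cont} and the maximum principle, $\zeta$ is bounded on $\{D-\eta/2\le\Re s\le3\}$ for large $|\Im s|$. Lemma~\ref{poles} with $\gamma=0$ now gives a contradiction.

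In the nonlattice case, $D$ is the only solution of \eqref{moran} on the line $\Re s=D$. This gives (1). In the lattice case, the solutions lie on finitely many vertical lines, so infinitely many poles lie on $\Re s=D$. If $F$ were measurable, then $x\,\zeta(D+iy+x)$ would tend to $0$ as $x\to0^+$ for every $y\ne0$, which rules out such poles.
\end{proof}

\section{Examples}\label{s6}

\subsection{Pieces that touch in finitely many points}\label{finite}
Suppose that some convex polygon $\Delta$ contains the polygons $\Phi_i(\Delta)$, and that any two of these have at most one point in common. After a common prefix is cancelled, every neighbor map other than the identity comes from words $v,w$ with different first letters. At scale $\e'$, the sets $F_v$ and $F_w$ then lie within $C\e'$ of one of finitely many points. So each dyadic range of scales contributes boundedly many maps, and $\Cx(\e)=O(\log(1/\e))$. If $D\ne1$, Corollary~\ref{strip} applies, and the error of any finite expansion is at least $\e^{2-D}(\log(1/\e))^{-K}$ along a sequence $\e\to0$.

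\subsection{Von Koch curves}
For $0<\rho\le1/3$, replace the middle portion of length $\rho$ of the unit segment by the other two sides of an equilateral triangle, and iterate. The four ratios are $\rho,\rho,\frac{1-\rho}2,\frac{1-\rho}2$, and $1<D<2$. Section~\ref{finite} applies to the triangle spanned by the endpoints and the apex. Hence infinitely many solutions of
\[
2\rho^s+2\big(\tfrac{1-\rho}2\big)^s=1
\]
are actual complex dimensions of the curve. For $\rho=1/3$, infinitely many of them lie on the line $\Re s=D$. For $\rho=1/4$ the system is nonlattice, and the curve approaches its Minkowski content no faster than a power of $1/\log(1/\e)$.

\subsection{Dusts and grid carpets}
By Proposition~\ref{dust}, Corollary~\ref{strip} applies to every totally disconnected $F$, and in particular whenever $D<1$. It also applies when $D\ne1$ and there are finitely many neighbor maps, as for carpets built on a square grid.

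\section{Proofs of the main results}\label{s7}

\subsection{Proof of Theorem~\ref{main}}

\begin{remark}[The idea of the proof]
As $r$ grows, the corners of the boundary of a parallel set move and merge. Between mergers, a corner of a self-similar set behaves as if each of its two sides came from a fixed point or from a fixed line. This leaves three explicit laws of motion, and all three satisfy the same differential inequalities. Self-similarity provides an interval of radii on which almost nothing else happens. A smooth approximation of $V$ must therefore satisfy these inequalities too.
\end{remark}

Write $\Theta=r\,d/dr$. The theorem will follow from the next statement.

\begin{prop}\label{key}
Let $\e_k\to0$ and $\delta_k\to0$, with $\Cx(\e_k)=\delta_k^{-o(1)}$. Suppose that $P_k\to P$ in $C^6[1,2]$ and that
\[
|\e_k^{D-2}V(\e_kr)-P_k(r)|\le\delta_k\qquad(1\le r\le2).
\]
Then $W=rP'''$ satisfies, on $[1,2]$:
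\begin{enumerate}
\item[(a)] $W\ge0$;
\item[(b)] $(\Theta+\frac32)W\le0$, with equality only at zeros of $W$;
\item[(c)] $(\Theta+2)(\Theta+\frac32)W\ge0$.
\end{enumerate}
\end{prop}

\subsubsection{Reduction to Proposition~\ref{key}}
Suppose the theorem fails. Then for each $k\geq1$ there is a finite expansion $Q_k$ with $V-Q_k=O(\e^{2-D}\Cx(\e)^{-k})$. Let $\Pi$ be given by Lemma~\ref{lead}, and fix $x_0\in\R$. Since $\Pi$ is almost periodic, we may choose $\e_k$, as small as we like, so that
\[
P_k(r):=\e_k^{D-2}Q_k(\e_kr)\longrightarrow r^{2-D}\Pi(x_0+\log r)\quad\text{in }C^6[1,2].
\]
By \eqref{Cbounds}, we may also arrange that the hypotheses of Proposition~\ref{key} hold with $\delta_k=\Cx(\e_k)^{-k/2}$.

We obtain $W(r)=r^{-D}w(x_0+\log r)$, where $w=(\partial+2-D)(\partial+1-D)(\partial-D)\Pi$ and $\partial=d/dx$. The mean $\bar w$ of $w$ is $D(D-1)(2-D)$ times the mean of $\Pi$, so it has the sign of $D-1$. As $x_0$ is arbitrary, we may take means in (a), (b) and (c). This gives
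\[
\bar w\ge0,\qquad(\tfrac32-D)\bar w\le0,\qquad(2-D)(\tfrac32-D)\bar w\ge0 .
\]
These fail, respectively, for $D<1$, for $1<D<\frac32$, and for $\frac32<D<2$. If $D=\frac32$, then (b) says that $w'\le0$, so the trigonometric polynomial $w$ is constant. Then equality holds in (b), so $w=0$, again a contradiction.

The rest of Section 7.1 proves Proposition~\ref{key}.

\subsubsection{Discretization}
We drop the index $k$ from $\e$ and $\delta$, and take $k$ large. We write $a\preccurlyeq b$ for $a\le\delta^{-o(1)}b$, uniformly in the objects concerned.

Let $F'$ be a finite $\delta$-dense subset of $F$, and put
\[
X=\e^{-1}F,\qquad X'=\bigcup_{v\in\W(\e)}\e^{-1}\Phi_v(F'),\qquad U(r)=\e^D\area(X'_r).
\]
The finite set $X'$ is $\delta$-dense in $X$. By \eqref{kneser},
\begin{equation}\label{UP}
|U-P_k|\le C\delta\quad\text{on }[1,2].
\end{equation}
For $0<\lambda\le1$, a \emph{$\lambda$-piece} is a set $\e^{-1}F_w$ with $w\in\W(\lambda\e)$. A \emph{piece} is a $1$-piece, and its \emph{zone} is its $4$-neighborhood.

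The \emph{type} of the piece $\e^{-1}F_v$ consists of $\rho_v$ and the set of maps $\Phi_v^{-1}\Phi_w$ with $w\in\W(\e)$ and $\dist(F_v,F_w)\le10\e$. If two pieces have the same type, an isometry carries one to the other and matches up the points of $X'$ within distance $10$ of them. The number $T$ of types is at most $\Cx(\e)^C$, so $T\preccurlyeq1$.

Let $d=\dist(\cdot,X')$. The \emph{feet} of a point $z$ are its nearest points in $X'$. A \emph{corner} at radius $r$ is a point $z$ with $d(z)=r$ and at least two feet. Apart from finitely many radii, every corner has exactly two feet $p,q$. We then put
\[
a=\tfrac12|p-q|,\qquad\theta=\angle pzq=2\arcsin(a/r),\qquad t=\tan(\theta/2).
\]

\subsubsection{The exposed part of $X$}
A \emph{chart} is a Cartesian coordinate system $(x,y)$ together with a nonempty family $\E$ of pairs $(p,B)$ of the following kind. The set $B$ is an open disc of radius in $[1,2]$ that misses $X'$. The point $p=(x_p,y_p)$ lies in $X'\cap\partial B$ and within $1/100$ of the origin. The direction from $p$ to the center of $B$ is within angle $1/100$ of the upward vertical. We refer to these points $p$ as the points of $\E$.

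Over $[-\frac1{10},\frac1{10}]$, the lower boundary of $B$ is the graph of a function $\varphi_B$ with $|\varphi_B'|\le\frac15$ and $\frac12\le\varphi_B''\le2$. Put $f=\inf_{\E}\varphi_B$. Then $f-x^2$ is concave, so $f'$ has total variation at most $C$. Moreover,
\begin{equation}\label{below}
y\le f(x)+2\delta\ \ \text{for }(x,y)\in X,\ |(x,y)|\le\tfrac1{11};\qquad f(x_p)\le y_p\ \ \text{for the points of }\E.
\end{equation}
Let $J_0=[-\frac1{100},\frac1{100}]$. Call an interval $J\subset J_0$ \emph{plain} if there is an affine function $\ell$ with $|\ell'|\le1$ such that $\ell\le f+2\delta$ on $J$, and $y_p\le\ell(x_p)$ whenever $x_p\in J$. Subintervals of plain intervals are plain, and so is any interval containing no $x_p$. We write $3J$ for the interval concentric with $J$ and three times as long.

\begin{lemma}[Porosity]\label{por}
There are $\beta\in(0,1)$ and $C$, depending only on the system, such that in every chart and for every $\lambda\in[C\delta,1]$, the interval $J_0$ is a union of at most $C\lambda^{-\beta}$ nonoverlapping intervals, each of which is plain or has length at most $\lambda$.
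\end{lemma}
\begin{proof}
We claim that for some $c>0$, every $J\subset J_0$ with $|J|\ge\delta/c$ contains a plain interval of length $c|J|$. Granting this, divide $J_0$ into $b=\lceil2/c\rceil+2$ equal parts, set aside one that is plain, and repeat with the others until their length is at most $\lambda$. This proves the lemma with $\beta=\log(b-1)/\log b$.

Suppose the claim fails for $c=1/j$, for every $j$, in some chart (with some $\e$ and $\delta$) and on some interval $J_j$. Choose $J'_j\subset J_j$ of length $l_j=|J_j|/\lceil\sqrt j\,\rceil$ such that $f'$ oscillates by at most $C/\sqrt j$ on $3J'_j$. Consider the $l_j$-pieces that contain a point of $\E$ over $J'_j$. There are at most $C$ of them, and they lie over $3J_j'$.

Translate, magnify by $1/l_j$, and pass to a subsequence. Then $J'_j$ becomes a fixed interval, the graph of $f$ over $3J_j'$ converges to part of a line $L$, and the similarities defining the pieces converge. Let $Y_i$ be the limits of the pieces. Since $\delta/l_j\to0$, \eqref{below} shows that each $Y_i$ lies on or below $L$, and that the points of $\E$ approach $L$.

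The sets $Y_i\cap L$ are closed, so their boundaries in $L$ are nowhere dense. Hence there is an interval $J''$ such that, over a neighborhood of its closure, each $Y_i$ either contains $L$ or misses $L$. For large $j$, every point of $\E$ over $J''$ lies in a piece of the first kind. Such a piece is the image of $Y_i$ under a similarity close to the identity. It therefore lies on or below a line $\ell_i$ and contains the part of that line over $J''$.

By \eqref{below}, the function $\max_i\ell_i$ has both properties required in the definition of a plain interval. It is affine on a subinterval of $J''$ of length at least $|J''|/C$, and this subinterval is plain. (If there are no pieces of the first kind, $J''$ itself is plain.) Before magnification its length is at least a fixed multiple of $l_j$, which exceeds $|J_j|/j$ for large $j$. This is a contradiction.
\end{proof}

\begin{lemma}[Small corners]\label{small}
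Let $\kappa_0=10^{-4}$, and let $r\in[1,2]$ be a radius at which all corners have two feet. Consider the corners with $t\le\kappa_0$ that have a foot in a given piece. They satisfy $\sum t\le C$. For $\tau\ge C\sqrt\delta$, at most $C\tau^{-\beta}$ of them have $t\ge\tau$.
\end{lemma}
\begin{proof}
These corners can be distributed among $C$ charts, where a corner $z$ with feet $p,q$ contributes the pairs $(p,B)$ and $(q,B)$ with $B=B(z,r)$. In one chart, the intervals between $x_p$ and $x_q$ have disjoint interiors. Indeed, for two different discs of the same radius, $\varphi_B-\varphi_{B'}$ is strictly monotone or a nonzero constant. It is $\le0$ at the feet of the first corner and $\ge0$ at the feet of the second. Since $t\asymp a\asymp|x_p-x_q|$, we get $\sum t\le C$.

Suppose that $x_p$ and $x_q$ lie in one plain interval, and let $x$ be their midpoint. Then
\[
f(x)\le\varphi_B(x)\le\tfrac12(y_p+y_q)-ca^2\le\ell(x)-ca^2\le f(x)+2\delta-ca^2,
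\]
so $a\le C\sqrt\delta$. Apply Lemma~\ref{por} with $\lambda=c\tau$. For each corner with $t\ge\tau$, the open interval between $x_p$ and $x_q$ contains a point of the subdivision. This gives the second claim.
\end{proof}

\begin{lemma}[Chains are nearly polygonal]\label{chain}
Let $\lambda=\delta^{1/7}$ and $\xi=\lambda^{(1-\beta)/3}$. Suppose that, in some chart, every subinterval of length $2\lambda$ of an interval $\Sigma\subset J_0$ contains some $x_p$. Then $\Sigma$ is a union of $\preccurlyeq1$ intervals $J$ such that either $|J|\le\xi^{1/4}$, or $f$ is within $C\xi$ of an affine function on $J$.
\end{lemma}
\begin{proof}
\emph{Step 1: $f$ is nearly concave.} Apply Lemma~\ref{por} with the length $s=\lambda^{1/3}$, and let $f_s$ be a mollification of $f$ at scale $s$. On a plain subinterval of $\Sigma$ of length at least $s$, we have $|f-\ell|\le C\lambda$. Hence $|f_s''|\le C\lambda/s^2=Cs$ on $\Sigma$, outside a set of measure at most $Cs^{1-\beta}$. Also $f_s''\le2$ everywhere. So the positive part of $f_s''$ has integral at most $C\xi$ over $\Sigma$. Subtracting its second primitive from $f_s$, we obtain a concave function $\tilde f$ on $\Sigma$ with $|\tilde f'|\le1$ and $|f-\tilde f|\le C\xi$.

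\emph{Step 2: one change of scale.} There is a constant $C_1$ such that, for every integer $b\ge2$, some $\eta_b>0$ has the following property. Suppose that $3J\subset\Sigma$, that $\xi\le\eta_b|J|$, and that $\tilde f'$ oscillates by at most $\eta_b$ on $3J$. Then $J$ is covered by $C_1$ intervals of length $|J|/b$ and $C_1$ intervals on each of which $\tilde f$ is within $C_1\xi$ of an affine function.

Fix $b$ and take a sequence of counterexamples with $\eta_b\to0$. As in Lemma~\ref{por}, magnify by $1/|J|$ and pass to the limit. The graph of $\tilde f$ tends to a line $L$. The $|J|$-pieces containing points of $\E$ over $J$ tend to at most $C$ sets $Y_i$ lying on or below $L$. Let $[\alpha_i,\alpha_i']$ be the smallest interval containing the projection of $Y_i\cap L$. Remove from $J$ the intervals of length $1/b$ centered at the points $\alpha_i$ and $\alpha'_i$, and let $J^*$ be one of the remaining intervals.

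Far along the sequence, each point of $\E$ over $J^*$ lies in a piece for which $J^*\subset(\alpha_i,\alpha_i')$. Such a piece is the image of $Y_i$ under a similarity close to the identity. So it lies on or below a line $\ell_i$, and it touches $\ell_i$ on both sides of $J^*$.

Return to the original scale. By \eqref{below} and the concavity of $\tilde f$, we have $\ell_i\le\tilde f+C\xi$ on $J^*$. By \eqref{below} and the density of the points $x_p$, we have $\tilde f\le\max_i\ell_i+C\xi$ on $J^*$. Since $\max_i\ell_i$ has at most $C$ affine parts, the conclusion holds after all, with constants independent of $b$.

\emph{Step 3: iteration.} Divide $\Sigma$ repeatedly into $b$ equal parts, until their length is at most $\xi^{1/4}$. Because $\tilde f$ is concave with bounded slope, at most $C_b$ intervals of each generation violate the hypotheses of Step 2. The number $n_j$ of intervals of generation $j$ that are not yet covered thus satisfies $n_{j+1}\le2C_1n_j+bC_b$. In total we use at most $C_b'\,\xi^{-\log(2C_1)/\log b}$ intervals. As $b$ is arbitrary, this number is $\preccurlyeq1$.
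\end{proof}

\subsubsection{An interval of radii without critical values}
Fix an interval $I_0\subset[1,2]$. For $0<\mu<\frac12$, call a point $z$ with $1\le d(z)\le2$ \emph{$\mu$-critical} if some convex combination of the unit vectors $(z-p)/d(z)$, where $p$ runs over the feet of $z$, has length at most $\mu$. Averaging $|z'-p|^2$ with the same weights gives
\[
d(z')^2\le d(z)^2+4\mu|z'-z|+|z'-z|^2\qquad(z'\in\R^2).
\]
So the values of $d$ at the $\mu$-critical points of a disc of radius $\mu$ lie in an interval of length $C\mu^2$.

A $\mu$-critical point $z$ has two feet $p,q$ with $|p-q|\ge1$. If $z'$ has feet $p',q'$, then $\langle z-z',p-q'\rangle\ge0$ and $\langle z-z',q-p'\rangle\ge0$. When $p'$ and $q'$ are within $1/50$ of $p$ and $q$, this makes $z-z'$ nearly perpendicular to $p-q$. Hence the $\mu$-critical points of a zone lie on $C$ Lipschitz graphs, and they can be covered by $C/\mu$ discs of radius $\mu$.

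It follows that all values of $d$ at $\mu$-critical points are covered by $CT/\mu$ intervals of length $C\mu^2$. Take $\mu=c|I_0|/T$ with $c$ small. We can then find an interval $I$ of length $c'\mu^2$, with $c'>0$ as small as we please, such that $3I\subset I_0$ contains none of these values. Note that $1/\mu\preccurlyeq1$ and $1/|I|\preccurlyeq1$.

\subsubsection{The motion of the corners}
Let $r$ increase through $3I$. Every corner with two feet has $\cos(\theta/2)>\mu$, so $t<1/\mu$. It moves along an edge of the Voronoi diagram of $X'$, with speed less than $1/\mu$, and
\begin{equation}\label{motion}
\theta'=-2t/r,\qquad t'=-t(1+t^2)/r .
\end{equation}
At a vertex of the diagram, the feet lie in an open half-circle. The corners between consecutive feet arrive there and \emph{merge} into one corner, whose feet are the two extreme ones and whose angle $\theta$ is the sum of theirs. No corner is created or destroyed in any other way. At the finitely many radii of mergers, we define all quantities by continuity from the right.

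Thus the corners at radii in $I$ form \emph{trees}, each with a \emph{root} at the right endpoint of $I$. With $c'$ small, a tree stays within distance $1$ of its root. Along any branch, $t$ never falls below half of an earlier value, and the sum of the angles in a tree varies by a factor of at most $2$. We say that a tree is \emph{attached} to each piece that contains a foot of its root.

For the trees attached to one piece, at every $r\in I$,
\begin{equation}\label{sumt}
\sum t\preccurlyeq1 .
\end{equation}
To see this, note that the direction from a foot to its corner turns at the rate $t/r$. The sectors of radius $1$ swept out at the feet are disjoint and lie in a disc of bounded radius. So $\int_I\sum t\,dr\le C$. This gives $\sum\theta\le C/|I|$ at every radius, and $t\le C\theta/\mu$. The same argument on $3I$ shows that the sum of $t$ over all corners is $\preccurlyeq\e^{-D}$ throughout $3I$.

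Let $A(r)$ be the total angle of the circular arcs that bound $X'_r$. Then $U'=\e^DrA$, the function $A$ is continuous, and $A'=-\sum2t/r$. By \eqref{motion}, $A-\sum\theta$ is constant on $3I$. Hence
\begin{equation}\label{H}
U''=\text{const}-H,\qquad H=\e^D\sum_{\text{corners}}g(\theta),\qquad g(\theta)=2\tan(\theta/2)-\theta .
\end{equation}
We have $g'(\theta)=t^2$. So between mergers, $|H'|=(2/r)\e^D\sum t^3\preccurlyeq1$. Since $g$ is convex and $g(0)=0$, every merger makes $H$ jump upward. More precisely, suppose that a corner with angle $\theta$ merges with others of total angle $\tilde\theta$, and put $\tilde t=\tan(\tilde\theta/2)$. Then $\sum g$ increases by at least
\begin{equation}\label{jump}
g(\theta+\tilde\theta)-g(\theta)-g(\tilde\theta)=2t\tilde t\tan\tfrac{\theta+\tilde\theta}2\ge2t^2\tilde t .
\end{equation}

\subsubsection{Mergers are small}
Suppose $H$ jumps by $h$ at $r\in I$. Compare the second differences of $U$, with step $\delta^{1/3}$, on the two sides of $r$. By \eqref{UP} and \eqref{H}, we get $h\preccurlyeq\delta^{1/3}$.

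Call a piece \emph{common} if at least $\delta^{1/6}\e^{-D}$ pieces have its type, and call a tree common if it is attached to a common piece. By \eqref{sumt}, the other trees contribute $\preccurlyeq T\delta^{1/6}\preccurlyeq\delta^{1/6}$ to $H$. A merger in a common tree is repeated, at the same radius, in at least $c\,\delta^{1/6}\e^{-D}$ places. By \eqref{jump}, it therefore satisfies $t^2\tilde t\preccurlyeq\delta^{1/6}$.

We now fix the remaining parameters. Choose $\alpha\in(0,\frac14)$ with $\beta(1+\alpha)<1$, and put
\[
u=\delta^{c_1},\qquad\tau=u^{1+\alpha},
\]
where the constant $c_1>0$ is so small that $\tau\ge\delta^{1/100}$ and $\xi^{1/4}\le u^6$. Since $\frac16-\frac1{50}>\frac17$, every merger in a common tree satisfies
\begin{equation}\label{tiny}
t\ge\tau/2\quad\Longrightarrow\quad\tilde\theta\le\tfrac12\delta^{1/7}.
\end{equation}

\subsubsection{Tracks and their models}
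If a common tree contains a corner with $t\ge\tau$, its \emph{track} is the branch from the earliest such corner to the root. Along the track, $t\ge\tau/2$. By \eqref{tiny}, the track contains every corner of the tree with $t\ge\tau$. Apply Lemma~\ref{small} and \eqref{sumt} to the roots (we may assume that no merger occurs at the right endpoint of $I$). There are $\preccurlyeq\tau^{-\beta}$ tracks up to isometry, and $\preccurlyeq\e^{-D}\tau^{-\beta}$ tracks in all.

Let $z(r)$ be a track. Let $p(r)$ be its left foot, say, and put $\nu=(z-p)/r$. Between mergers, $p$ is fixed and $\nu$ turns at the rate $t/r$. At a merger, $p$ jumps along the circle $\partial B(z,r)$, away from the other foot, by at most $\delta^{1/7}$. The total variation of $\nu$ is at most $C$, because the angles absorbed by the track add up to at most $\pi+\int_I2t\,dr/r$.

We may therefore split the range of $r$ into $C$ intervals, on each of which the pairs $(p(r),B(z(r),r))$ form a chart. In such a chart, $x_p$ is monotone in $r$, and Lemma~\ref{chain} applies to the interval that it spans.

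Suppose that $f$ is within $C\xi$ of an affine function $\ell$ on $J$, and that $x_p\in J$ is at distance at least $\sqrt\xi$ from the endpoints. We have $\varphi_B\ge f$, $\varphi_B(x_p)\le f(x_p)+2\delta$ and $\varphi_B''\le2$. It follows that $|\varphi_B'(x_p)-\ell'|\le C\sqrt\xi$. We count the two end portions of $J$ among the short intervals.

Doing this for both feet, we split the range of $r$ into $\preccurlyeq1$ intervals. On each of them, each foot is of one of two kinds, up to errors $O(u^6)$:
\begin{itemize}
\item \emph{point-like}: $p$ is constant;
\item \emph{line-like}: $\nu$ is equal to a constant $\nu_0$, and $\langle p,\nu_0\rangle$ is constant.
\end{itemize}
Let $m\in\{0,1,2\}$ be the number of point-like feet. If $\nu_p$ and $\nu_q$ are the directions belonging to the feet $p$ and $q$, then
\[
\langle\nu_p,\nu_q\rangle=1-2\sin^2\tfrac\theta2,\qquad\langle q-p,\nu_p\rangle=2r\sin^2\tfrac\theta2,\qquad|p-q|^2=4r^2\sin^2\tfrac\theta2 .
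\]
Use the first, second or third identity according as $m=0$, $1$ or $2$. In each case, $r^m\sin^2(\theta/2)$ is constant up to $O(u^6)$.

Define the \emph{model} $\theta_*(r)$ on such an interval by requiring that $r^m\sin^2(\theta_*/2)$ be exactly constant, with $\theta_*=\theta$ at the left endpoint. Put $t_*=\tan(\theta_*/2)$. Then $t/2\le t_*\le2t$, $|g(\theta)-g(\theta_*)|\preccurlyeq u^6$, and
\begin{equation}\label{model}
\Theta\theta_*=-mt_*,\qquad\Theta t_*=-\tfrac m2\,t_*(1+t_*^2).
\end{equation}
We make the same choices for isometric tracks. An \emph{event} is an endpoint of one of these intervals, or a radius at which a model with $m>0$ has $t_*=\tau$. There are $\preccurlyeq\tau^{-\beta}$ events.

\subsubsection{A Taylor expansion}
Let $\theta_\tau=2\arctan\tau$, and put
\[
H_1=\e^D\sum g(\min(\theta,\theta_\tau)),\qquad G=\e^D\tau^2\sum\min(\theta,\theta_\tau),
\]
where the sums are over all corners. Both $G$ and $G-H_1$ are sums of a concave nondecreasing function of $\theta$ that vanishes at $0$. Such a sum cannot increase, either at a merger or between mergers. Both sums are nonnegative and $\preccurlyeq\tau^2$. So the total variation of $H_1$ on $I$ is $\preccurlyeq u^{2+2\alpha}$.

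Choose $\asymp|I|/u$ disjoint subintervals of $I$ of length $u$, with no merger at an endpoint. Of these, $\preccurlyeq u^{-\beta(1+\alpha)}$ contain an event, and $H_1$ has variation greater than $u^{3+\alpha}$ on $\preccurlyeq u^{\alpha-1}$ of them. Hence some interval $[r_0,r_0+u]$ is of neither kind.

The difference $H-H_1$ is $\e^D\sum(g(\theta)-g(\theta_\tau))_+$. Discarding the trees that are not common changes it by $\preccurlyeq\delta^{1/6}\le u^6$. Replacing the tracks by their models changes it by $\preccurlyeq u^6\tau^{-\beta}\le u^5$. So \eqref{H} gives, on $[r_0,r_0+u]$,
\[
U''=\text{const}-\e^D{\sum}'g(\theta_*)+O(u^{3+\alpha}),
\]
where $\sum'$ runs over the fixed set of tracks whose models have $t_*>\tau$ there.

Let $\tilde U$ be the function whose second derivative is the main term on the right and which agrees with $U$ to first order at $r_0$. By \eqref{UP}, $|\tilde U-P_k|\le Cu^{5+\alpha}$ on this interval. By \eqref{sumt} and \eqref{model}, $|\tilde U^{(6)}|\preccurlyeq1$. So the Taylor polynomial of degree $5$ of $\tilde U-P_k$ at $r_0$ is $O(u^{5+\alpha})$ on an interval of length $u$. It follows that
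\begin{equation}\label{jets}
\tilde U^{(j)}(r_0)-P_k^{(j)}(r_0)=O(u^\alpha)\qquad(0\le j\le5).
\end{equation}

\subsubsection{The inequalities}
By \eqref{model}, $\tilde W:=r\tilde U'''=\e^D\sum'mt_*^3$, and
\[
\begin{array}{c|c|c}
m&(\Theta+\frac32)t_*^3&(\Theta+2)(\Theta+\frac32)t_*^3\\[2pt]\hline
1&-\frac32t_*^5&\frac34t_*^5+\frac{15}4t_*^7\rule{0pt}{12pt}\\[3pt]
2&-\frac32t_*^3-3t_*^5&\frac32t_*^3+\frac{27}2t_*^5+15t_*^7
\end{array}
\]
So $\tilde W$ satisfies the inequalities in (a), (b) and (c). Now let $0<\kappa\le\kappa_0/2$. We have $t_*^3\le\kappa^2t_*$ if $t_*\le\kappa$, and $t_*^3\le\kappa^{-2}t_*^5$ otherwise. By Lemma~\ref{small} and the table,
\begin{equation}\label{strict}
\tilde W\le C\kappa^2-\kappa^{-2}(\Theta+\tfrac32)\tilde W\quad\text{at }r_0,
\end{equation}
where $C$ depends only on the system.

Let $k\to\infty$. By \eqref{jets}, the function $W$ satisfies the three inequalities and \eqref{strict} at some point of the closure of $I_0$. As $I_0$ is arbitrary, it satisfies them on all of $[1,2]$. At a point where $(\Theta+\frac32)W=0$, letting $\kappa\to0$ in \eqref{strict} gives $W=0$. This proves Proposition~\ref{key}, and with it Theorem~\ref{main}.\qed

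\subsection{Proof of Theorem~\ref{neckthm}}
Put $L=\log(1/\e)$, and suppose that $V-Q=O(\e^{2-D}L^{-4N-4})$. Let $O$ be the feasible set in Definition~\ref{neck}. For $w\in\W(\e)$, the sets $\Phi_w(O)$ are disjoint, and $F\cap\Phi_w(O)\subset F_w$. So $\Phi_w$ carries the neck to a neck of $F$. At least $c\,\e^{-D}L^{-N}$ of these words have the same ratio. Magnify $F$ to a set $X$ in which the corresponding necks have length $2$, and let $d=\dist(\cdot,X)$.

Let $z$ be the midpoint of one of these necks $p,q$, and let $s>0$ be small. Averaging $|x-p|^2$ and $|x-q|^2$ gives
\begin{equation}\label{low}
d(x)^2\le1+s\quad\text{for }x\in B(z,\sqrt s).
\end{equation}
Near $z$ we have $d=\min(d_1,d_2)$, where $d_1$ and $d_2$ are the distances to the parts of $X$ near $p$ and near $q$, and $d_1+d_2\ge2$.

Take a segment of length $2s$, parallel to $[p,q]$, whose midpoint lies on the bisector of $[p,q]$ within $\sqrt s/4$ of $z$. Then $d_1<1$ at one end and $d_2<1$ at the other. So the segment contains a point where $d_1=d_2\ge1$. By Fubini's theorem, the set
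\[
E_z=\{x\in B(z,\sqrt s/2):d(x)>1-s\}
\]
has area at least $s^{3/2}$.

Put $\lambda=1-3s$ and $r=1+s$. Almost every $x$ has a unique nearest point $\pi(x)\in X$; define $\Psi(x)=\pi(x)+\lambda(x-\pi(x))$. Then $d(\Psi x)=\lambda d(x)$. Since $\langle x-x',\pi(x)-\pi(x')\rangle\ge0$, we also have $|\Psi x-\Psi x'|\ge\lambda|x-x'|$.

The map $\Psi$ sends $\{r<d\le r/\lambda\}$ into $\{\lambda r<d\le r\}$. The latter set contains the disjoint sets $E_z$, but the image misses them. Indeed, if $d(x)>r$ and $\Psi x\in E_z$, then $|x-\Psi x|\le4s$, which contradicts \eqref{low}. Writing $U(r)=\e^D\area(X_r)$, we conclude that
\[
cL^{-N}s^{3/2}\le U(r)-U(\lambda r)-\lambda^2\big(U(r/\lambda)-U(r)\big).
\]
By Lemma~\ref{lead}, near $r=1$ the function $U$ is within $CL^{-4N-4}$ of a function of bounded $C^2$ norm. So the right side is at most $C(s^2+L^{-4N-4})$. With $s=L^{-2N-2}$, we get $cL^{-4N-3}\le CL^{-4N-4}$, which is false for small $\e$.\qed

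\section{Concluding remarks and future directions}\label{s8}

\subsection{Relation to previous results}
The formulas of \cite{LPW,LP,Ho} show where complex dimensions may lie. The present results are converses: infinitely many of them occur. The results of \cite{LPW2,KPW} hold in every dimension, but they need a piecewise polynomial generator. Ours are planar and make no assumption on generators.

Several ingredients have earlier sources. Freiberg and Lippold \cite{FL2} prove non-measurability of $n$-flake dusts by exhibiting a radius at which $V$ is not $C^2$. Theorem~\ref{neckthm} also exploits a singularity of $V$, and the map $\Psi$ in its proof is Kneser's \cite{Kn}. The covering of the $\mu$-critical values is a quantitative relative of the Sard-type theorems of Fu \cite{Fu} and of Rataj and Zaj\'i\v cek \cite{RZ}. Lemma~\ref{chain} is in the spirit of the work of Tetenov and Davydkin \cite{TD} on the dimension of the set of extreme points of a self-similar set.

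\subsection{What remains open}\label{open}
By Corollary~\ref{strip}, a planar counterexample to Lapidus's conjecture would have no neck, and its neighbor maps would not grow subexponentially. We have not excluded such sets. For them we obtain only Theorem~\ref{main} and Corollary~\ref{all}, with a constant $K$ that is not explicit, and the statement about poles assumes languidity. The obstacle is the need for an interval of radii, not too short, that is free of events. It is natural to ask whether $\Cx(\e)$ can always be replaced by $\log(1/\e)$ in \eqref{intro}. By the proof of Corollary~\ref{strip}, a positive answer would settle the conjecture in the plane.

\begin{thebibliography}{LPW2}
\bibitem[BG]{BG} C. Bandt and S. Graf, \emph{Self-similar sets 7. A characterization of self-similar fractals with positive Hausdorff measure}, Proc. Amer. Math. Soc. 114 (1992), 995--1001.
\bibitem[Fa]{Fa} K. J. Falconer, \emph{On the Minkowski measurability of fractals}, Proc. Amer. Math. Soc. 123 (1995), 1115--1124.
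\bibitem[FL1]{FL1} U. Freiberg and J. Lippold, \emph{A family of non Minkowski measurable fractals in $\R^2$}, arXiv:2506.02640.
\bibitem[FL2]{FL2} U. Freiberg and J. Lippold, \emph{The regular $n$-flake dust in $\R^2$ is not Minkowski measurable}, arXiv:2607.00690.
\bibitem[Fu]{Fu} J. H. G. Fu, \emph{Tubular neighborhoods in Euclidean spaces}, Duke Math. J. 52 (1985), 1025--1046.
\bibitem[Ga]{Ga} D. Gatzouras, \emph{Lacunarity of self-similar and stochastically self-similar sets}, Trans. Amer. Math. Soc. 352 (2000), 1953--1983.
\bibitem[Ho]{Ho} W. Hoffer, \emph{Tube formulae for generalized von Koch fractals through scaling functional equations}, arXiv:2405.04712.
\bibitem[Hu]{Hu} J. E. Hutchinson, \emph{Fractals and self similarity}, Indiana Univ. Math. J. 30 (1981), 713--747.
\bibitem[Kn]{Kn} M. Kneser, \emph{\"Uber den Rand von Parallelk\"orpern}, Math. Nachr. 5 (1951), 241--251.
\bibitem[KPW]{KPW} S. Kombrink, E. P. J. Pearse and S. Winter, \emph{Lattice-type self-similar sets with pluriphase generators fail to be Minkowski measurable}, arXiv:1501.03764.
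\bibitem[KW]{KW} S. Kombrink and S. Winter, \emph{Lattice self-similar sets on the real line are not Minkowski measurable}, arXiv:1801.08595.
\bibitem[La]{La} M. L. Lapidus, \emph{Vibrations of fractal drums, the Riemann hypothesis, waves in fractal media and the Weyl--Berry conjecture}, in: Ordinary and Partial Differential Equations IV, Pitman Res. Notes Math. Ser. 289, Longman, 1993, 126--209.
\bibitem[LP]{LP} M. L. Lapidus and E. P. J. Pearse, \emph{A tube formula for the Koch snowflake curve, with applications to complex dimensions}, arXiv:math-ph/0412029.
\bibitem[LPW]{LPW} M. L. Lapidus, E. P. J. Pearse and S. Winter, \emph{Pointwise tube formulas for fractal sprays and self-similar tilings with arbitrary generators}, arXiv:1006.3807.
\bibitem[LPW2]{LPW2} M. L. Lapidus, E. P. J. Pearse and S. Winter, \emph{Minkowski measurability results for self-similar tilings and fractals with monophase generators}, arXiv:1104.1641.
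\bibitem[LRZ]{LRZ} M. L. Lapidus, G. Radunovi\'c and D. \v Zubrini\'c, \emph{Fractal Zeta Functions and Fractal Drums}, Springer, 2017.
\bibitem[LvF]{LvF} M. L. Lapidus and M. van Frankenhuijsen, \emph{Fractal Geometry, Complex Dimensions and Zeta Functions}, 2nd ed., Springer, 2013.
\bibitem[RZ]{RZ} J. Rataj and L. Zaj\'i\v cek, \emph{Smallness of the set of critical values of distance functions in two-dimensional Euclidean and Riemannian spaces}, arXiv:1903.09492.
\bibitem[Sc]{Sc} A. Schief, \emph{Separation properties for self-similar sets}, Proc. Amer. Math. Soc. 122 (1994), 111--115.
\bibitem[TD]{TD} A. Tetenov and I. Davydkin, \emph{Hausdorff dimension of the set of extreme points of a self-similar set}, arXiv:math/0202215.
\end{thebibliography}

\end{document}
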